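\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,dsfont,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}

\begin{document}

\title[Re-entrant Cherenkov transition]{The Cherenkov transition of the Bose polaron need not be unique}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract.}
An impurity in a Bose--Einstein condensate is expected to have a ground state exactly up to one critical total momentum. We show that this fails in the renormalized Bogoliubov--Fröhlich model. For a light impurity and a range of couplings below the self-trapping threshold, the ground state disappears as the momentum grows and later reappears. We also determine the limit of the energy-momentum relation for small impurity mass.}
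\end{quote}

\section{Introduction and results}

The Bose polaron consists of an impurity and the excitations that it creates in a condensate. In the Bogoliubov--Fröhlich model, an impurity of mass one is described at total momentum $P\in\R^3$ by
\[
H_\Lambda(P)=\frac12(P-P_f)^2+\dd\Gamma(\omega)-\int_{|k|<\Lambda}v(k)(a_k+a_k^*)\,\dd k
\]
on the bosonic Fock space over $L^2(\R^3)$, where $P_f=\dd\Gamma(k)$ and
\[
\omega(k)=\sqrt{c^2k^2+\xi^2k^4},\qquad v(k)=g\sqrt{k^2/\omega(k)} .
\]
Here $c$ is the speed of sound and $2\xi$ is the ratio of the impurity mass to the boson mass. The sign of the interaction is a matter of convention. Lampart \cite{La20} showed that, after subtraction of divergent constants independent of $P$, these operators converge in the norm resolvent sense to a Hamiltonian $H(P)$ as $\Lambda\to\infty$. We write
\[
E(P)\coloneqq\inf\operatorname{spec}H(P)
\]
and say that $H(P)$ has a ground state if $E(P)$ is an eigenvalue.

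A slow impurity moves without friction, whereas a fast one should radiate sound. Hinrichs and Lampart \cite{HL24} proved that there is a ground state for $|P|<c$. They defined the critical momentum
\[
P_*\coloneqq\sup\{|P|:\ H(P)\text{ has a ground state}\}
\]
and posed the problem of showing that the transition is unique, so that a ground state exists if and only if $|P|<P_*$ \cite[Remark 1.3]{HL24}. The numerical work \cite{Se21,Se24} supports this picture. For the Fröhlich polaron there is indeed only one transition: Polzer \cite{Po23} showed by a renewal argument that the momenta with a ground state form an interval, and Schmidt \cite{Sc26} recently proved that this interval is bounded, see also \cite{Po26}. We show that for the Bose polaron the answer is negative.

After a dilation we may assume that
\[
\omega=\eps\omega_0,\qquad \omega_0(k)=|k|\sqrt{1+k^2},\qquad v(k)^2=\frac{\eps\gamma}{(2\pi)^3}\frac{k^2}{\omega_0(k)},
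\]
where $\eps=\xi$ and $\gamma=(2\pi)^3g^2/(c\xi)$. The speed of sound is now $\eps$. We fix $\gamma>0$ and take $\eps$ small. For a probability measure $\rho$ with Fourier transform $\hat\rho(k)=\int e^{-\ii k\cdot x}\rho(\dd x)$ and for $|u|\le1$ let
\[
D_u(\rho)\coloneqq\int\frac{k^2|\hat\rho(k)|^2}{\omega_0(k)(\omega_0(k)-u\cdot k)}\frac{\dd k}{(2\pi)^3}
=\int\frac{|\hat\rho(k)|^2}{1+k^2-(u\cdot k)^2/k^2}\frac{\dd k}{(2\pi)^3}.
\]
With $\T(\psi)\coloneqq\frac12\|\nabla\psi\|_2^2$ we define
\[
e_\gamma(p)\coloneqq\inf_\psi\sup_{|u|\le1}\big\{\T(\psi)+u\cdot p-\gamma D_u(|\psi|^2)\big\},
\]
where infima over $\psi$ always run over $H^1(\R^3)$ with $\|\psi\|_2=1$. This is the energy at momentum $p$ if the field is treated classically. Like $E$ it is radial, and we regard both as functions on $[0,\infty)$ when convenient. For a unit vector $n$ let
\[
\gamma_0\coloneqq\inf_\psi\frac{\T(\psi)}{D_0(|\psi|^2)},\qquad
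\gamma_1\coloneqq\inf_\psi\frac{\T(\psi)}{D_n(|\psi|^2)} .
\]
The number $\gamma_0$ is the threshold for self-trapping at rest known from \cite{CT06,KB06}, and $\gamma_1$ is the corresponding threshold at the speed of sound. For $\gamma<\gamma_0$ we set
\[
p_c(\gamma)\coloneqq\sup\{p\ge0:\ e_\gamma(p)=p\}.
\]
This function is non-increasing, so it agrees with its right limit $p_c(\gamma+)$ for all but countably many $\gamma$.

\begin{thrm}\label{main}
The renormalized model has the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $\gamma>0$, locally uniformly in $p$,
\[
\lim_{\eps\to0}\big(E(p/\eps)-E(0)\big)=e_\gamma(p)-e_\gamma(0).
\]
\item $0<\gamma_1\le\sqrt{2/3}\,\gamma_0<\infty$, and $0<p_c(\gamma+)\le p_c(\gamma)<\infty$ for $\gamma\in(\gamma_1,\gamma_0)$.
\item Let $\gamma\in(\gamma_1,\gamma_0)$ and let $J\subset(0,p_c(\gamma+))$ be compact. For small $\eps$, $H(P)$ has no ground state whenever $\eps|P|\in J$.
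\item Let $\gamma\in(\gamma_1,\gamma_0)$ and $\eta>0$. For small $\eps$ there is a non-empty open interval $J_\eps\subset(p_c(\gamma),p_c(\gamma)+\eta)$ such that $H(P)$ has a ground state whenever $\eps|P|\in J_\eps$.
\end{enumerate}
In particular, for $\gamma\in(\gamma_1,\gamma_0)$ and small $\eps$ there is an interval of momenta below $P_*$ without a ground state.
\end{thrm}

The theorem has a simple interpretation. For $\gamma<\gamma_0$ a slow impurity is only lightly dressed, and it reaches the speed of sound at a small momentum. Motion strengthens the self-attraction, however. For $\gamma>\gamma_1$ and sufficiently large momentum it pays to form a heavy self-trapped object, which is again subsonic. By (i) and (ii), $E$ is not convex in this regime. At continuity points of $p_c$, parts (iii) and (iv) locate the return of the ground state to leading order. We do not obtain a lower bound on the length of $J_\eps$, and we locate the first transition only between $\eps$ and $o(1/\eps)$.

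Let us outline the proof. The main obstacle is that the self-energy has both a linear and a logarithmic divergence in $\Lambda$, while we need estimates that are uniform as $\eps\to0$. We get around it with the idea behind the renewal equations of \cite{Po23}, which builds on \cite{MV20,BP22}. The vacuum expectation of the semigroup is an average over a birth and death process whose law does not depend on $P$. While nobody is alive the particle is free, and the weight of a busy period can only decrease when momentum is added. In \cite{Po23} the latter follows from a representation by Gaussian measures. We derive it from log-concavity, which is compatible with the sharp cutoff, and apply it to the short-lived bosons, with all other bosons acting as a time dependent momentum. The divergences then sit in a normalization constant that never has to be computed. What remains is a Brownian motion that is stopped during a small fraction of the time.

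The long-lived bosons are treated by large deviations as in \cite{DV83}. A boost with a fixed velocity could only detect the convex hull of $e_\gamma$. We therefore use a complex translation, in the spirit of \cite{MS77}, whose velocity depends on the path. Finally, a ground state can store only little momentum in soft bosons, so its energy hardly changes when these are made more expensive. Comparing this with the classical problem gives (iii), and (iv) follows from the existence of momenta with subsonic group velocity.

\section{Proof of Theorem \ref{main}}

Constants $C$ may depend on $\gamma$, but never on $\eps$, $\Lambda$ or the time $T$. The symbol $o(1)$ refers to $\eps\to0$. For $0\le\delta\le1/4$ let
\[
\omega_\delta(k)\coloneqq\max\{\omega_0(k),(1+\delta)|k|\}.
\]
Let $H_{\Lambda,\delta}(P)$ be $H_\Lambda(P)$ with $\dd\Gamma(\omega)$ replaced by $\eps\,\dd\Gamma(\omega_\delta)$ and with $v$ unchanged. We call the bottom of its spectrum $E_{\Lambda,\delta}(P)$ and write $E_\Lambda=E_{\Lambda,0}$. Accordingly, we set
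\begin{align*}
D_u^{\delta,K}(\rho)&\coloneqq\int_{|k|<K}\frac{k^2|\hat\rho(k)|^2}{\omega_0(k)(\omega_\delta(k)-u\cdot k)}\frac{\dd k}{(2\pi)^3},\\
e_{\gamma,\delta}(p)&\coloneqq\inf_\psi\sup_{|u|\le1+\delta/2}\big\{\T(\psi)+u\cdot p-\gamma D^{\delta,\infty}_u(|\psi|^2)\big\}.
\end{align*}
For $|u|\le1+\delta/2$ we have, using $\omega_0^2-k^2=k^4$,
\begin{equation}\label{kernel}
\omega_\delta-u\cdot k\ge\frac{\omega_0-|k|}{2},\qquad \frac{k^2}{\omega_0(\omega_\delta-u\cdot k)}\le\frac4{k^2}.
\end{equation}
In particular $D_u^{\delta,\infty}(|\psi|^2)\le C\T(\psi)^{1/2}$ by Hardy's inequality.

Adding a boson with sharply defined momentum to a trial state gives the standard bound $E_{\Lambda,\delta}(P+k)\le E_{\Lambda,\delta}(P)+\eps\omega_\delta(k)$. Cutting $k$ into many small pieces, we get
\begin{equation}\label{lip}
|E_{\Lambda,\delta}(P)-E_{\Lambda,\delta}(Q)|\le(1+\delta)\eps\big||P|-|Q|\big|.
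\end{equation}
The same holds for the restriction to the Fock space over $\{|k|<\Lambda\}$. Since $\omega_\delta\ge(1+\delta)|k|$, the uncoupled modes cannot lower the energy, so the restriction has the same spectral bottom. Its semigroup preserves positivity in the momentum representation and maps the vacuum $\Omega$ to a strictly positive vector. The spectral measure of such a vector reaches the bottom of the spectrum \cite[Theorem C.1]{MM18}. Hence
\begin{equation}\label{vac}
E_{\Lambda,\delta}(P)=-\lim_{T\to\infty}\frac1T\log\langle\Omega,e^{-TH_{\Lambda,\delta}(P)}\Omega\rangle .
\end{equation}

We call $a(\tau,k)\ge0$ a weight if it is even in $k$ and integrable on $[0,T]\times\R^3$. For a path $X$ we write $X_{s,t}=X_t-X_s$ and
\[
S_a(X)\coloneqq\int_{0<s<t<T}\dd s\,\dd t\int\dd k\,a(t-s,k)e^{\ii k\cdot X_{s,t}}.
\]
Let $B$ be a three dimensional Brownian motion. Given a Borel set $I\subset\R$, let $X_t=\int_0^t\1_I\,\dd B$ and $Z_P(a;I)\coloneqq\E[e^{-\ii P\cdot X_T}e^{S_a(X)}]$. Expanding the exponential gives
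\begin{equation}\label{series}
Z_P(a;I)=\sum_{n\ge0}\frac1{n!}\int\prod_{i=1}^na(t_i-s_i,k_i)\,\dd s_i\dd t_i\dd k_i\,
\exp\Big(-\frac12\int_{I\cap[0,T]}\Big|P-\sum_ik_i\1_{[s_i,t_i]}\Big|^2\Big).
\end{equation}
Thus $Z_P(a;I)$ increases with $a$ and decreases with $I$. We put $Z_P(a)=Z_P(a;\R)$. The Feynman--Kac formula reads
\[
\langle\Omega,e^{-TH_{\Lambda,\delta}(P)}\Omega\rangle=Z_P(w_\delta\1_{\{|k|<\Lambda\}}),\qquad
w_\delta(\tau,k)\coloneqq v(k)^2e^{-\eps\tau\omega_\delta(k)}.
\]

Let $G_t$ be the centred Gaussian density on $\R^3$ with covariance $t\cdot\mathrm{Id}$. Since $\omega_\delta\ge\omega_0\ge k^2$,
\[
w_\delta\le\bar w(\tau,k)\coloneqq\frac{\eps\gamma}{(2\pi)^3}e^{-\eps\tau k^2},\qquad
\int\bar w(\tau,k)e^{\ii k\cdot x}\dd k=\eps\gamma G_{2\eps\tau}(x).
\]
The short-lived bosons are described by the weight
\[
a_\Lambda\coloneqq\bar w\,\1_{\{\tau\le\ell_0,\ |k|<\Lambda\}},\qquad \ell_0\coloneqq\eps^7 .
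\]
Let $\Pi$ be a Poisson process on $\{(s,t)\in\R^2:\,0<t-s\le\ell_0\}$ with intensity $\eps\gamma G_{2\eps(t-s)}(0)\,\dd s\dd t$, independent of $B$. We view $(s,t)$ as an individual that lives during $[s,t]$, and denote by $\I$ the set of idle times, at which nobody is alive. The expected number of individuals alive at a given time is $C\sqrt{\ell_0/\eps}=C\eps^3$.

\begin{prop}\label{sandwich}
For all weights $a,b$ and all $P$,
\[
Z_P(a+b)\ge Z_0(a)Z_P(b),\qquad Z_P(a_\Lambda+b)\le Z_0(a_\Lambda)\,\E[Z_P(b;\I)].
\]
\end{prop}

\begin{proof}
For a finite configuration $\zeta=((s_i,t_i))_i$ and $q\in L^2([0,T];\R^3)$ let
\[
F_\zeta(q)\coloneqq\int\prod_ia(t_i-s_i,k_i)\,\dd k_i\,\exp\Big(-\frac12\Big\|q-\sum_ik_i\1_{[s_i,t_i]}\Big\|_2^2\Big).
\]
The series for $Z_P(a+b)$ arises from that for $Z_P(b)$ if one replaces each factor $e^{-\|q\|^2/2}$ by $\sum_n\frac1{n!}\int F_\zeta(q)\,\dd\zeta$. Averaging over the reflection of all $k_i$ and using $\cosh\ge1$ gives $F_\zeta(q)\ge e^{-\|q\|^2/2}F_\zeta(0)$. This is the first inequality.

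Now let $a=a_\Lambda$, which is log-concave in $k$. Marginals of log-concave functions are log-concave \cite{Pr73}, so $r\mapsto F_\zeta(rq)$ is log-concave on $\R$. It is also even, whence $F_\zeta(q)\le F_\zeta(0)$. If $I(\zeta)$ is the idle set of $\zeta$ in $[0,T]$, factorizing over idle and busy periods gives
\[
F_\zeta(q)=e^{-\frac12\int_{I(\zeta)}|q|^2}F_\zeta(q\1_{I(\zeta)^c})\le e^{-\frac12\int_{I(\zeta)}|q|^2}F_\zeta(0).
\]
Therefore $Z_P(a+b)\le Z_0(a)\int\mu(\dd\zeta)Z_P(b;I(\zeta))$, where $\mu$ is the probability measure proportional to $F_\zeta(0)\,\dd\zeta/n!$. Its conditional intensity satisfies
\[
\frac{F_{\zeta\cup\{(s,t)\}}(0)}{F_\zeta(0)}=\int a(t-s,k)\frac{F_\zeta(-k\1_{[s,t]})}{F_\zeta(0)}\,\dd k\le\int a(t-s,k)\,\dd k .
\]
A finite point process whose conditional intensity is bounded by a deterministic integrable function is stochastically dominated by the Poisson process with that intensity \cite{GK97}; see \cite{BP23} for the use of such comparisons for the polaron. So $\mu$ is dominated by $\Pi$. As $Z_P(b;I(\zeta))$ increases with $\zeta$, the claim follows.
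\end{proof}

Let $Y_t\coloneqq\int_0^t\1_\I\,\dd B$. Given $\Pi$, the increment $Y_{s,t}$ is Gaussian with variance $\sigma^2_{s,t}\coloneqq|\I\cap[s,t]|$ in each coordinate. We set
\[
m\coloneqq\eps\gamma\int_{\ell_0}^\infty G_{(1+2\eps)\tau}(0)\,\dd\tau\le C\eps^{-5/2},\qquad
\Sigma_\Lambda\coloneqq-m-\lim_{T\to\infty}\frac1T\log Z_0(a_\Lambda).
\]
The limit exists because $\log Z_0(a_\Lambda)$ is additive in $T$ up to a bounded error. The next proposition shows that bosons of intermediate lifetime contribute only their mean. It uses the dyadic decomposition familiar from polymer measures \cite{We80}.

\begin{prop}\label{middle}
For every $q\ge1$ there is a $\theta\in(0,1)$ such that
\[
M\coloneqq\eps\gamma\int_0^T\dd s\int_{\ell_0}^{\theta/\eps}\dd\tau\,e^{\eps\tau}G_{2\eps\tau}(Y_{s,s+\tau})
\]
satisfies $\limsup_{T\to\infty}\frac1{qT}\log\E[e^{qM}]\le m+o(1)$.
\end{prop}

\begin{proof}
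We begin with the mean. Let $\tau\ge\ell_0$ and let $x_i$ be the fraction of $[0,\tau]$ covered by the $i$-th individual. Then $\E\sum_ix_i=C\eps^3$ and $\E\sum_{i\ne j}x_ix_j=(C\eps^3)^2$. Let $\eps\le y\le1/4$ and suppose that $\sigma^2_{0,\tau}\le y\tau$, so that $\sum_i x_i\ge1-y$. Then either some $x_i\ge1-2y$, or $\sum_{i\neq j}x_ix_j\ge y/2$. In the first case $\tau\le2\ell_0$, and some individual of lifetime at least $\tau/2$ is born within $2y\tau$ of $0$ and dies within $2y\tau$ of $\tau$. This has probability at most $Cy^2\sqrt{\ell_0/\eps}$. Markov's inequality for the second case gives
\[
\mathbb P(\sigma^2_{0,\tau}\le y\tau)\le C\eps^3y^2+C\eps^6/y\le C\eps^3y^2 .
\]
Summing over dyadic $y$, we see that the event $\{\sigma_{0,\tau}^2\le\tau/4\}$ contributes at most $C\eps^3$ to the mean of $(\sigma_{0,\tau}^2/\tau+2\eps)^{-3/2}$. On its complement this variable is at most $(1+2\eps)^{-3/2}+C\sum_ix_i$. Hence
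\begin{equation}\label{mean}
\E[G_{2\eps\tau}(Y_{s,s+\tau})]\le(1+C\eps^3)G_{(1+2\eps)\tau}(0).
\end{equation}

For those $j\ge0$ with $\ell_j\coloneqq2^j\ell_0<\theta/\eps$, let $M_{j,i}$ be the integral defining $M$ taken over $s\in[i\ell_j,(i+1)\ell_j]$ and $\ell_j<\tau\le\min(2\ell_j,\theta/\eps)$. For fixed $j$ these variables have the law of $M_j\coloneqq M_{j,0}$, and they are independent within each residue class of $i$ modulo $4$. By \eqref{mean} and $e^{\eps\tau}\le1+2\eps\tau$,
\begin{equation}\label{blocks}
\sum_j\frac{\E M_j}{\ell_j}\le m+C\sqrt\eps,\qquad \E M_j\le C\eps\sqrt{\ell_j},\qquad 0\le M_j\le C\sqrt{\ell_j/\eps}.
\end{equation}
Call $j$ small if $\ell_j\le\eps^{3/2}$ and large otherwise. There are $n_\eps\le C|\log\eps|$ small indices. Put $q_j=2n_\eps$ for small $j$ and $q_j=8\sqrt{\theta/(\eps\ell_j)}$ for large $j$. Then $\sum_j1/q_j\le1$, and with $\lambda_j\coloneqq4qq_j$ Hölder's inequality gives
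\begin{equation}\label{holder}
\limsup_{T\to\infty}\frac1{qT}\log\E[e^{qM}]\le\sum_j\frac{\log\E[e^{\lambda_jM_j}]}{\lambda_j\ell_j}.
\end{equation}
For small $j$ we have $\lambda_jM_j\le1$ once $\eps$ is small. By $e^x\le1+x+x^2$ and \eqref{blocks}, the $j$-th summand is at most $\E M_j/\ell_j+C\lambda_j\sqrt\eps$. These errors add up to $o(1)$.

Let $j$ be large and write $\ell=\ell_j$. Cover $[0,3\ell]$ by consecutive intervals of length $\eps\ell$, and let $A$ be the event that each of them is at least half idle. The exponential formula for Poisson processes gives
\[
\E\exp\big((\tau-\sigma^2_{0,\tau})/\ell_0\big)\le\exp(C\eps^3\tau/\ell_0).
\]
Since $\eps\ell/\ell_0\ge\eps^{-9/2}$, we get $\mathbb P(A^c)\le\exp(-\eps^{-4})$ for small $\eps$. On $A$ we have $\sigma^2_{r,t}\ge(t-r)/2-\eps\ell$ for $0\le r\le t\le3\ell$. Condition on $\Pi$ and on the path up to time $\ell$. Then $M_j=\int_\ell^{3\ell}V_t(Y_t)\,\dd t$ with
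\[
0\le V_t(x)\le C\eps\int_0^\ell G_{4\eps\ell}(x-Y_s)\,\dd s .
\]
On $A$, for any $r\in[\ell,3\ell]$ and any value of $Y_r$, the conditional mean of $\int_r^{3\ell}V_t(Y_t)\,\dd t$ is therefore at most
\[
C\eps\ell\int_0^\infty(t/2+3\eps\ell)^{-3/2}\,\dd t\le C_1\sqrt{\eps\ell}.
\]
As in Khasminskii's lemma, the Markov property yields
\[
\E[M_j^n\1_A]\le n!\,(C_1\sqrt{\eps\ell})^{n-1}\,\E M_j,\qquad n\ge1 .
\]
Choose $\theta$ such that $\lambda_jC_1\sqrt{\eps\ell}=32C_1q\sqrt\theta\le1/2$. Then $\lambda_jM_j\le C/\eps$ by \eqref{blocks}, and
\[
\E[e^{\lambda_jM_j}]\le1+2\lambda_j\E M_j+\exp(C/\eps-\eps^{-4}).
\]
So the large indices contribute at most $C\eps^{1/4}+o(1)$ to \eqref{holder}.
\end{proof}

We will need the following form of the Donsker--Varadhan upper bound. Let $\rho_L=L^{-1}\int_0^L\delta_{B_t}\,\dd t$, and let $\Phi(\rho)$ be a continuous function of finitely many integrals $\iint V_i(x-y)\rho(\dd x)\rho(\dd y)$, with $V_i$ continuous and vanishing at infinity. Then
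\begin{equation}\label{ldp}
\limsup_{L\to\infty}\frac1L\log\E[e^{-L\Phi(\rho_L)}]\le-\inf_\psi\{\T(\psi)+\Phi(|\psi|^2)\}.
\end{equation}
This is Varadhan's lemma applied to the large deviation principle of \cite{MV16}. The infimum there runs over collections of sub-probability densities. It reduces to the one above by placing finitely many of them far apart and spreading out the remaining mass.

\begin{prop}\label{lower}
For $0\le\delta\le1/4$ and $p\in\R^3$,
\[
\liminf_{\eps\to0}\,\inf_\Lambda\big(E_{\Lambda,\delta}(p/\eps)-\Sigma_\Lambda\big)\ge e_{\gamma,\delta}(p).
\]
\end{prop}

\begin{proof}
Let $P=p/\eps$ and $r>1$. Define $q$ by $1/r+2/q=1$ and take $\theta$ from Proposition \ref{middle}. Fix $K,L\ge1$ and a finite set $U\subset\{|u|\le1+\delta/2\}$. In this proof, constants may depend on $K$ and $p$, and $T$ is a multiple of $L$. We have $w_\delta\1_{\{|k|<\Lambda\}}\le a_\Lambda+b$, where $b=b_1+b_2+b_3$ and
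\[
b_1=\bar w\1_{\{\ell_0<\tau\le\theta/\eps\}},\qquad b_2=w_\delta\1_{\{|k|\ge K,\ \tau>\theta/\eps\}},\qquad b_3=w_\delta\1_{\{|k|<K\}}.
\]
By Proposition \ref{sandwich},
\begin{equation}\label{reduced}
\langle\Omega,e^{-TH_{\Lambda,\delta}(P)}\Omega\rangle\le Z_0(a_\Lambda)\,\E\big[e^{-\ii P\cdot Y_T}e^{S_b(Y)}\big],
\end{equation}
and the last factor does not depend on $\Lambda$.

Write $B=\sqrt{1-\eps}\,B'+\sqrt\eps\,B''$ with independent Brownian motions $B',B''$. Let $\rho_i$ and $\rho_i'$ be the normalized occupation measures of $Y$ and $B'$ on the block $[iL,(i+1)L)$. Put
\[
\Phi_u(\rho)\coloneqq u\cdot p-\gamma D_u^{\delta,K}(\rho),\qquad\Phi\coloneqq\max_{u\in U}\Phi_u,
\]
and let $u_i$ be the first element of $U$ with $\Phi_{u_i}(\rho_i')=\Phi(\rho_i')$. Define $h$ by $h_0=0$ and $\dot h=\eps u_i\1_\I$ on the $i$-th block. Then $h$ is independent of $B''$. For $F(Y)=\exp(-\ii\int f\cdot\dd Y)$ with a step function $f$, Gaussian integration over $B''$ shows that
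\[
\E[F(Y)]=\E\Big[F(Y-\ii h)\exp\Big(\frac{\ii}{\sqrt\eps}\int_0^T\dot h\cdot\dd B''+\frac1{2\eps}\int_0^T|\dot h|^2\Big)\Big].
\]
The identity extends to $F=e^{-\ii P\cdot Y_T}e^{S_b}$ by expanding the exponential, since $be^{2\eps\tau|k|}$ is integrable. Taking absolute values,
\begin{equation}\label{shift}
\E\big[e^{-\ii P\cdot Y_T}e^{S_b(Y)}\big]\le e^{2\eps T}\,\E\exp\big(-P\cdot h_T+\operatorname{Re}S_b(Y-\ii h)\big).
\end{equation}

We estimate the three parts of the action. As $|h_{s,s+\tau}|\le2\eps\tau$, we have $|G_{2\eps\tau}(x-\ii h_{s,s+\tau})|\le e^{\eps\tau}G_{2\eps\tau}(x)$ and thus $|S_{b_1}(Y-\ii h)|\le M$. By \eqref{kernel},
\[
|S_{b_2}(Y-\ii h)|\le\eta_KT,\qquad \eta_K\coloneqq\gamma\int_{|k|\ge K}\int_\theta^\infty e^{-s(\omega_0(k)-|k|)/2}\,\dd s\,\dd k,
\]
and $\eta_K\to0$ as $K\to\infty$. For the third part, fix $k$ and set $z_t=e^{\ii k\cdot Y_t}$ and $\lambda_t=\eps\omega_\delta(k)-k\cdot\dot h_t>0$. Let $y$ solve $\dot y=z-\lambda y$ with $y_0=0$. Then
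\[
S_{b_3}(Y-\ii h)=\int_{|k|<K}v(k)^2\int_0^Tz_t\overline{y_t}\,\dd t\,\dd k .
\]
The equation for $y$ gives $\operatorname{Re}\int z\bar y\ge\int\lambda|y|^2$, and by \eqref{kernel} also $|\dot y|\le1+\sup\lambda/\inf\lambda\le C(1+k^{-2})$. Let $z^L$ be obtained by averaging $z$ over each block. The primitive of $z-z^L$ is bounded by $2L$ and vanishes at $0$ and $T$. An integration by parts thus yields
\[
\operatorname{Re}\int_0^Tz\bar y\le\int_0^T\big(2\operatorname{Re}z\bar y-\lambda|y|^2\big)\le\int_0^T\frac{|z^L|^2}{\lambda}+CLT(1+k^{-2}).
\]
On the $i$-th block $|z^L|=|\hat\rho_i(k)|$. By \eqref{kernel}, $\Phi_u(\rho_i)$ is bounded and is a Lipschitz function of the increments of $Y$ in the supremum norm. Integrating over $k$, we obtain
\[
-P\cdot h_T+\operatorname{Re}S_{b_3}(Y-\ii h)\le-L\sum_i\Phi(\rho_i')+\sum_iR_i+CL\eps T,
\]
where
\[
R_i\coloneqq C\big|[iL,(i+1)L]\setminus\I\big|+CL\min\Big\{1,\sup_{0\le t\le L}|Y_{iL,iL+t}-B'_{iL,iL+t}|\Big\}.
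\]
The $R_i$ are bounded and identically distributed, and those with indices of equal parity are independent. By Doob's inequality they tend to zero in probability as $\eps\to0$. Hence $\limsup_T T^{-1}\log\E\exp(q\sum_iR_i)=o(1)$.

We apply Hölder's inequality in \eqref{shift}, with exponent $q$ for $e^M$ and for $e^{\sum R_i}$ and with exponent $r$ for the remaining factor. The $\Phi(\rho_i')$ are independent. So \eqref{vac}, \eqref{reduced} and Proposition \ref{middle} give, uniformly in $\Lambda$,
\[
E_{\Lambda,\delta}(P)-\Sigma_\Lambda\ge-\frac1{rL}\log\E[e^{-rL\Phi(\rho_L)}]-\eta_K-o(1).
\]
Let $\eps\to0$, and then $L\to\infty$ using \eqref{ldp}. Next let $U$ become dense, noting that by \eqref{kernel} $\Phi_u(\rho)$ is continuous in $u$ uniformly in $\rho$. Finally use $D^{\delta,K}_u\le D_u^{\delta,\infty}$ and let $K\to\infty$. This proves the claim with $\T/r$ in place of $\T$ in the definition of $e_{\gamma,\delta}$. Since $D_u^{\delta,\infty}\le C\T^{1/2}$, approximate minimizers have bounded $\T$ for $r\le2$, and we may let $r\downarrow1$.
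\end{proof}

\begin{prop}\label{upper}
For $p\in\R^3$,
\[
\limsup_{\eps\to0}\,\limsup_{\Lambda\to\infty}\big(E_\Lambda(p/\eps)-\Sigma_\Lambda\big)\le e_\gamma(p).
\]
\end{prop}

\begin{proof}
Let $1\le K<\Lambda$. Split $w_0\1_{\{K\le|k|<\Lambda\}}=a'+a''$ according to $\tau\le\ell_0$ and $\tau>\ell_0$. By Proposition \ref{sandwich},
\[
Z_P(w_0\1_{\{|k|<\Lambda\}})\ge Z_0(a')\,Z_0(a'')\,Z_P(w_0\1_{\{|k|<K\}}).
\]
Since $0\le\omega_0-k^2\le1/2$,
\begin{equation}\label{diff}
0\le\bar w-w_0\1_{\{|k|\ge K\}}\le C\eps\Big(\1_{\{|k|<K\}}+\1_{\{|k|\ge K\}}(k^{-2}+\eps\tau)e^{-\eps\tau k^2}\Big).
\end{equation}
The integral of the right hand side over $k$ and $\tau\le\ell_0$ is $o(1)$. The real actions $S_{a'}$ and $S_{a_\Lambda}$ thus differ by at most $o(1)T$ on every path, and $Z_0(a')\ge e^{-o(1)T}Z_0(a_\Lambda)$. By Jensen's inequality,
\[
\liminf_{T\to\infty}\frac1T\log Z_0(a'')\ge\iint a''(\tau,k)e^{-\tau k^2/2}\,\dd k\,\dd\tau .
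\]
By \eqref{diff}, the limit of the right hand side as $\Lambda\to\infty$ is at least $m-CK\eps$. Hence
\[
\limsup_{\Lambda\to\infty}\big(E_\Lambda(p/\eps)-\Sigma_\Lambda\big)\le E_K(p/\eps)+o(1).
\]

Consider the Hamiltonian with cutoff $K$ before the decomposition into fibers. By \eqref{lip}, $E_K(p/\eps)$ is at most the energy of any state plus the mean of $|p-\eps P_{\rm tot}|$ in that state, where $P_{\rm tot}$ is the total momentum. We take the product of $\psi$ and the coherent state with amplitude $(\gamma/\eps)^{1/2}(2\pi)^{-3/2}\phi$, where $\phi\in L^2(\{|k|<K\})$. In this state $\eps P_{\rm tot}$ converges in mean square to $\gamma(2\pi)^{-3}\int k|\phi|^2$. With $\rho=|\psi|^2$, we find that $\limsup_{\eps\to0}E_K(p/\eps)$ is at most
\[
\T(\psi)+\max_{|u|\le1}\Big\{u\cdot p+\gamma\int_{|k|<K}\Big((\omega_0-u\cdot k)|\phi|^2-\frac{2|k|}{\sqrt{\omega_0}}\operatorname{Re}(\bar\phi\hat\rho)\Big)\frac{\dd k}{(2\pi)^3}\Big\}.
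\]
The bracket is continuous, convex in $\phi$ and affine in $u$. By the minimax theorem, the infimum over $\phi$ equals $\T(\psi)+\max_{|u|\le1}\{u\cdot p-\gamma D_u^{0,K}(\rho)\}$. By \eqref{kernel}, $D_u^{0,K}(\rho)\to D_u(\rho)$ uniformly in $u$ as $K\to\infty$. It remains to optimize over $\psi$.
\end{proof}

\begin{cor}\label{limit}
Part (i) of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
We have $E_\Lambda(P)-E_\Lambda(0)\to E(P)-E(0)$ as $\Lambda\to\infty$ \cite[Lemma 3.2]{HL24}. Propositions \ref{lower} and \ref{upper} give pointwise convergence in $p$, and \eqref{lip} makes it locally uniform.
\end{proof}

\begin{prop}\label{classical}
Part (ii) of Theorem \ref{main} holds. For $\gamma<\gamma_0$, the function $e_\gamma$ is non-decreasing and $1$-Lipschitz, with $e_\gamma(p)=p$ for $p\le p_c(\gamma)$ and $e_\gamma(p)<p$ for $p>p_c(\gamma)$.
\end{prop}

\begin{proof}
For fixed $\psi$, the supremum in the definition of $e_\gamma$ is convex, even and $1$-Lipschitz in $p\in\R^3$. So $e_\gamma$ is $1$-Lipschitz and non-decreasing in $|p|$. As $D_u\ge D_0$, we have $e_\gamma(0)=\inf_\psi(\T-\gamma D_0)$, which is zero for $\gamma<\gamma_0$. This proves the second sentence.

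Let $n$ be the first unit vector and write $k=(k_1,k_\perp)$. We claim that
\begin{equation}\label{sonic}
D_n(|\psi|^2)\le C\T(\psi)^{5/4}.
\end{equation}
With $\rho=|\psi|^2$, the bound $k^2+k_\perp^2/k^2\ge|k_\perp|^{3/2}/|k|$ gives $D_n(\rho)\le\int|k||k_\perp|^{-3/2}|\hat\rho|^2$. This integral scales like $\T^{5/4}$, so it suffices to bound it when $\T(\psi)=1$. By the Hardy--Littlewood--Sobolev inequality, the region $|k_\perp|\ge1$ contributes at most
\[
\int|k||\hat\rho|^2\le C\|\nabla\rho\|_{3/2}^2\le C\|\psi\|_6^2\|\nabla\psi\|_2^2\le C .
\]
Since $\|\psi(x_1,\cdot)\|_2^2\le\|\partial_1\psi\|_2$, the function $x_1\mapsto\int e^{-\ii k_\perp\cdot x_\perp}\rho(x)\,\dd x_\perp$ is bounded in $H^1(\R)$ uniformly in $k_\perp$. As $|k_\perp|^{-3/2}$ is integrable over the unit disc, \eqref{sonic} follows.

Together with $D_n\le C\T^{1/2}$, this shows $\gamma_1>0$. Averaging $D_n(\rho)$ over all directions $n$ and using Jensen's inequality gives at least $(2\pi)^{-3}\int|\hat\rho|^2/(2/3+k^2)$. By scaling, the supremum of the quotient of this expression and $\T$ is $\sqrt{3/2}/\gamma_0$. Hence $\gamma_1\le\sqrt{2/3}\,\gamma_0$.

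Let $\gamma<\gamma_0$ and consider the momentum $pn$ with $p\ge0$. By \eqref{sonic} there is a $t_0>0$ such that $\gamma D_n\le\T$ whenever $\T\le t_0$. Choosing $u=n$ for such $\psi$ and $u=0$ for all others, we get
\[
e_\gamma(p)\ge\min\{p,(1-\gamma/\gamma_0)t_0\}.
\]
So $p_c>0$ on $(0,\gamma_0)$, and by monotonicity also $p_c(\gamma+)>0$.

If $\gamma>\gamma_1$, choose $\psi$ with $\T-\gamma D_n<0$. Then $\T-\gamma D_u$ is below a negative constant for $u$ in a neighbourhood of $n$. Outside this neighbourhood, $\T+p(u\cdot n-1)\to-\infty$ uniformly as $p\to\infty$. Hence $e_\gamma(p)<p$ for large $p$.
\end{proof}

We now turn to ground states.

\begin{prop}\label{stiff}
If $|P|\ge1$ and $H(P)$ has a ground state, then for $0\le\delta\le1/4$
\[
\limsup_{\Lambda\to\infty}\big(E_{\Lambda,\delta}(P)-E_\Lambda(P)\big)\le C\delta^{3/2},
\]
where $C$ depends only on $\gamma$.
\end{prop}

\begin{proof}
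Let $|k|\le1$ and let $k_\perp$ be the component of $k$ orthogonal to $P$. If $\vartheta$ is the angle between $P$ and $P-k$, then
\[
k^2-(|P|-|P-k|)^2=4|P||P-k|\sin^2(\vartheta/2)\ge\frac{|P|}{|P-k|}k_\perp^2\ge\frac{k_\perp^2}2 .
\]
Together with \eqref{lip} and $\omega_0-|k|\ge|k|^3/4$, this gives
\[
E_\Lambda(P-k)+\omega(k)-E_\Lambda(P)\ge\Delta(k)\coloneqq\frac\eps4|k|\big(k^2+k_\perp^2/k^2\big).
\]
Choose a vector $\chi$ with finitely many bosons whose projection $\chi_\infty$ onto the ground state space of $H(P)$ is non-zero. Let $\chi_{\Lambda,T}\coloneqq e^{-T(H_\Lambda(P)-E_\Lambda(P))}\chi$. The pull-through formula and Duhamel's principle give
\[
\|a_k\chi_{\Lambda,T}\|\le e^{-T\Delta(k)}\|a_k\chi\|+v(k)\int_0^Te^{-s\Delta(k)}\|\chi_{\Lambda,T-s}\|\,\dd s .
\]
Let $\Lambda\to\infty$ and then $T\to\infty$. By resolvent convergence and the spectral theorem, $\|\chi_{\Lambda,T-s}\|\to\|\chi_\infty\|$ for every $s$, and the expectation of $H_\Lambda(P)-E_\Lambda(P)$ in $\chi_{\Lambda,T}$ tends to zero. We use $\chi_{\Lambda,T}$ as a trial state for $H_{\Lambda,\delta}(P)$. Since $0\le\omega_\delta-\omega_0\le\delta|k|\1_{\{k^2\le3\delta\}}$, dominated convergence bounds the limit superior in question by
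\[
\eps\delta\int_{k^2\le3\delta}\frac{|k|v(k)^2}{\Delta(k)^2}\,\dd k
\le C\delta\int_0^{\sqrt{3\delta}}\dd r\int_0^\pi\frac{r^2\sin\varphi\,\dd\varphi}{(r^2+\sin^2\varphi)^2}\le C\delta^{3/2}.\qedhere
\]
\end{proof}

\begin{cor}
Part (iii) of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
Suppose not. Then there are ground states along a sequence $\eps\to0$ at momenta $P_\eps$ with $\eps P_\eps\to p$ and $0<|p|<p_c(\gamma+)$. Propositions \ref{lower}, \ref{upper} and \ref{stiff} together with \eqref{lip} give
\begin{equation}\label{contra}
e_{\gamma,\delta}(p)\le e_\gamma(p)+C\delta^{3/2}=|p|+C\delta^{3/2}.
\end{equation}
Choose $t\in(0,1/2]$ such that $\gamma'\coloneqq\gamma/(1-t)^2<\gamma_0$ and $|p|\le p_c(\gamma')$. For $|u|\le1$ let $u'\coloneqq(1-t)u+t(1+\delta)p/|p|$. Then $|u'|\le1+\delta/2$ and $\omega_\delta-u'\cdot k\ge(1-t)(\omega_0-u\cdot k)$. It follows that
\[
\T+u'\cdot p-\gamma D_{u'}^{\delta,\infty}\ge(1-t)\big(\T+u\cdot p-\gamma'D_u\big)+t(1+\delta)|p| .
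\]
Since $e_{\gamma'}(p)=|p|$, we get $e_{\gamma,\delta}(p)\ge|p|+t\delta|p|$. This contradicts \eqref{contra} for small $\delta$.
\end{proof}

The last ingredient is an existence criterion. Its proof combines positivity with pull-through bounds, in the manner of Fröhlich \cite{Fr74}. Let $\mathbf N$ be the number operator. We use the following facts from \cite[Theorem 2.1, Lemma 2.2 and Section 3]{HL24}.
\begin{enumerate}[label=(\alph*)]
\item For $\kappa>0$, the operators $H_\Lambda(P)+\kappa\mathbf N$ minus the renormalization constants converge in the norm resolvent sense to $H(P)+\kappa\mathbf N$. The domain of the limit is a core for $H(P)$ and does not depend on $\kappa$. The spectral bottoms converge as $\Lambda\to\infty$ and as $\kappa\to0$.
\item Each of these spectral bottoms is minimal at $P=0$, and becomes concave in $P$ after subtraction of $P^2/2$.
\item If $\tilde E(P)$ is the spectral bottom of $H_\Lambda(P)+\kappa\mathbf N$, then the essential spectrum starts at the infimum of $\tilde E(P-\sum_ik_i)+\sum_i(\omega(k_i)+\kappa)$ over all non-empty finite families $(k_i)$, see also \cite{Mo05}.
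\end{enumerate}

\begin{prop}\label{exist}
If $E$ is differentiable at $P_0$ and $|\nabla E(P_0)|<\eps$, then $H(P)$ has a ground state for all $P$ in a neighbourhood of $P_0$.
\end{prop}

\begin{proof}
By (b), $E$ has a Lipschitz constant smaller than $\eps$ on an open ball around $P_0$. Fix $P$ in this ball. Let $H_n$ be the operator in (a) with $\kappa=1/n$ and cutoff $\Lambda_n$, and let $E_n$ be its spectral bottom. By (a) and (b), if $\Lambda_n$ grows fast enough, then $H_n(P)\to H(P)$ in the strong resolvent sense and $E_n\to E$ locally uniformly.

There is a $u<\eps$ such that for large $n$
\begin{equation}\label{subsonic}
E_n(Q)\ge E_n(P)-u|Q-P|\qquad\text{for all }Q\in\R^3.
\end{equation}
Indeed, for $|Q-P|\le r$ with $r$ small this follows from (b) and the convergence of $E_n$. For $|Q-P|\ge R$ with $R$ large it follows from $E_n(Q)\ge E_n(0)$. In between, the local Lipschitz bound and \eqref{lip} show that $E(Q)-E(P)+\eps|Q-P|$ is bounded below by a positive constant, and uniform convergence applies.

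By \eqref{subsonic} and (c), $H_n(P)$ has a normalized ground state $\Psi_n$. We may take $\Psi_n\ge0$, since the semigroup preserves positivity. With $v_n=v\1_{\{|k|<\Lambda_n\}}$, the pull-through formula reads
\[
\Big(H_n\big(P-\textstyle\sum_ik_i\big)+\sum_i\big(\omega(k_i)+\frac1n\big)-E_n(P)\Big)a_{k_1}\cdots a_{k_j}\Psi_n=\displaystyle\sum_iv_n(k_i)\prod_{l\ne i}a_{k_l}\Psi_n .
\]
By \eqref{subsonic}, the operator on the left is at least $\sum_i(\omega(k_i)-u|k_i|)$. Induction over $j$ gives
\[
\|a_{k_1}\cdots a_{k_j}\Psi_n\|\le\prod_if(k_i),\qquad f\coloneqq\frac{v}{\omega-u|k|}\in L^2(\R^3).
\]
Hence $0\le\Psi_n\le\Xi\coloneqq\bigoplus_jf^{\otimes j}/\sqrt{j!}$ pointwise, and so $\langle\Xi,\Psi_n\rangle\ge\|\Psi_n\|^2=1$. Any weak limit point of $(\Psi_n)$ is therefore non-zero. By strong resolvent convergence it is an eigenvector of $H(P)$ with eigenvalue $E(P)$.
\end{proof}

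\begin{cor}
Part (iv) of Theorem \ref{main} holds.
\end{cor}

\begin{proof}
By Proposition \ref{classical}, there is a $p_0\in(p_c(\gamma),p_c(\gamma)+\eta)$ at which $e_\gamma$ has a derivative $u\in[0,1)$. Let $\beta=(1-u)/4$. Take $r>0$ so small that $[p_0-r,p_0+r]$ lies in $(p_c(\gamma),p_c(\gamma)+\eta)$ and that $e_\gamma(p)-up+\beta(p-p_0)^2/r$ is larger at $p_0\pm r$ than at $p_0$. By Corollary \ref{limit}, for small $\eps$ the function
\[
p\mapsto E(p/\eps)-up+\beta(p-p_0)^2/r
\]
attains its minimum over $[p_0-r,p_0+r]$ at an interior point $p_\eps$. By (b) it is the sum of a concave and a smooth function, so it is differentiable at this minimum. Therefore $E$ is differentiable at $p_\eps/\eps$, with
\[
|E'(p_\eps/\eps)|\le(u+2\beta)\eps<\eps .
\]
Proposition \ref{exist} gives the claim.
\end{proof}

\begin{thebibliography}{MM18}

\bibitem[BP22]{BP22} V. Betz and S. Polzer, \emph{A functional central limit theorem for polaron path measures}, Comm. Pure Appl. Math. 75 (2022).

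\bibitem[BP23]{BP23} V. Betz and S. Polzer, \emph{Effective mass of the polaron: a lower bound}, Comm. Math. Phys. 399 (2023).

\bibitem[CT06]{CT06} F. M. Cucchietti and E. Timmermans, \emph{Strong-coupling polarons in dilute gas Bose--Einstein condensates}, Phys. Rev. Lett. 96 (2006).

\bibitem[DV83]{DV83} M. D. Donsker and S. R. S. Varadhan, \emph{Asymptotics for the polaron}, Comm. Pure Appl. Math. 36 (1983).

\bibitem[Fr74]{Fr74} J. Fröhlich, \emph{Existence of dressed one electron states in a class of persistent models}, Fortschr. Phys. 22 (1974).

\bibitem[GK97]{GK97} H.-O. Georgii and T. Küneth, \emph{Stochastic comparison of point random fields}, J. Appl. Probab. 34 (1997).

\bibitem[HL24]{HL24} B. Hinrichs and J. Lampart, \emph{A lower bound on the critical momentum of an impurity in a Bose--Einstein condensate}, C. R. Math. 362 (2024), arXiv:2311.05361.

\bibitem[KB06]{KB06} R. M. Kalas and D. Blume, \emph{Interaction-induced localization of an impurity in a trapped Bose--Einstein condensate}, Phys. Rev. A 73 (2006).

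\bibitem[La20]{La20} J. Lampart, \emph{The renormalised Bogoliubov--Fröhlich Hamiltonian}, J. Math. Phys. 61 (2020), arXiv:1909.02430.

\bibitem[MM18]{MM18} O. Matte and J. S. Møller, \emph{Feynman--Kac formulas for the ultra-violet renormalized Nelson model}, Astérisque 404 (2018).

\bibitem[MS77]{MS77} O. McBryan and T. Spencer, \emph{On the decay of correlations in $SO(n)$-symmetric ferromagnets}, Comm. Math. Phys. 53 (1977).

\bibitem[Mo05]{Mo05} J. S. Møller, \emph{The translation invariant massive Nelson model: I. The bottom of the spectrum}, Ann. Henri Poincaré 6 (2005).

\bibitem[MV16]{MV16} C. Mukherjee and S. R. S. Varadhan, \emph{Brownian occupation measures, compactness and large deviations}, Ann. Probab. 44 (2016).

\bibitem[MV20]{MV20} C. Mukherjee and S. R. S. Varadhan, \emph{Identification of the polaron measure I: fixed coupling regime and the central limit theorem for large times}, Comm. Pure Appl. Math. 73 (2020).

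\bibitem[Po23]{Po23} S. Polzer, \emph{Renewal approach for the energy-momentum relation of the Fröhlich polaron}, Lett. Math. Phys. 113 (2023).

\bibitem[Po26]{Po26} S. Polzer, \emph{Lower bound on the energy-momentum relation of the polaron}, arXiv:2607.05286.

\bibitem[Pr73]{Pr73} A. Prékopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973).

\bibitem[Sc26]{Sc26} T. Schmidt, \emph{The Fröhlich polaron at large total momentum in $d=3$}, arXiv:2610.16081.

\bibitem[Se21]{Se21} K. Seetharam, Y. Shchadilova, F. Grusdt, M. Zvonarev and E. Demler, \emph{Dynamical quantum Cherenkov transition of fast impurities in quantum liquids}, Phys. Rev. Lett. 127 (2021).

\bibitem[Se24]{Se24} K. Seetharam, Y. Shchadilova, F. Grusdt, M. Zvonarev and E. Demler, \emph{Quantum Cherenkov transition of finite-momentum Bose polarons}, Phys. Rev. A 110 (2024).

\bibitem[We80]{We80} M. J. Westwater, \emph{On Edwards' model for long polymer chains}, Comm. Math. Phys. 72 (1980).

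\end{thebibliography}

\end{document}
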